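\documentclass[11pt, a4paper]{amsart}

\usepackage[left=25mm,right=25mm,top=30mm,bottom=30mm]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem*{ThmA}{Theorem~A}
\newtheorem*{ThmB}{Theorem~B}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\End}{\mathsf{End}}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\pdim}{\mathsf{pd}}
\DeclareMathOperator{\injdim}{\mathsf{id}}
\DeclareMathOperator{\ddim}{\mathsf{dim}}
\DeclareMathOperator{\codim}{\mathsf{codim}}
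\newcommand{\Qdom}{Q\text{-}\mathsf{domdim}\,}
\newcommand{\op}{\mathsf{op}}
\newcommand{\ev}{\varepsilon}

\begin{document}

\title[The higher dimensional Auslander--Iyama--Solberg correspondence]{A short proof of the higher dimensional Auslander--Iyama--Solberg correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cruz and Psaroudakis have matched relative $n$-Auslander--Gorenstein pairs with $(n,m,l)$-quasi-precluster tilting modules whenever $n\geq m+l+2$. We give a short and self-contained proof of this correspondence. Both directions are read off at once from one resolution of the injective cogenerator and from its dual. The same resolution shows that the inequality $n\geq m+l+2$ is forced by the axioms of a quasi-precluster tilting module.
\end{abstract}

\maketitle

\section{Introduction}

A recurring theme in representation theory is that homological conditions on an algebra can be traded for conditions on a module of which it is the endomorphism algebra. The model is a theorem of Auslander \cite{Aus}: the algebras whose global dimension is at most two and whose dominant dimension is at least two are the endomorphism algebras of additive generators of module categories. Iyama \cite{Iy} replaced two by an arbitrary larger integer and additive generators by cluster tilting modules. Auslander and Solberg \cite{AS}, and in higher degrees Iyama and Solberg \cite{IS}, then replaced the global dimension by the self-injective dimension. This led to precluster tilting modules, which are rigid generator-cogenerators stable under the higher Auslander--Reiten translations.

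In these results the dominant dimension is measured by a projective-injective module. Li and Zhang \cite{LZ} allowed an injective module of projective dimension at most one. Cruz and Psaroudakis \cite{CP1} allowed any self-orthogonal module $Q$. They call $(A,Q)$ a relative $n$-Auslander--Gorenstein pair if both self-injective dimensions of $A$ are at most $n$ and the dominant dimension of $A$ relative to $Q$ is at least $n$. In \cite{CP2} they described these pairs by means of quasi-precluster tilting modules (Definition~\ref{def:qpct}). The purpose of this note is to give a simpler proof of their main theorem.

\begin{ThmA}[{\cite[Theorem~A]{CP2}}; see Theorem~\ref{thm:main}]
Fix a field $k$ and integers $m,l\geq 0$ and $n\geq m+l+2$. The assignments $(\Lambda,Q)\mapsto(\End_\Lambda(Q),Q)$ and $(A,Q)\mapsto(\End_A(Q)^{\op},Q)$ are mutually inverse bijections between:
\begin{itemize}
\item finite-dimensional algebras $\Lambda$ equipped with an $(n,m,l)$-quasi-precluster tilting right module $Q$;
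\item relative $n$-Auslander--Gorenstein pairs $(A,Q)$ with $\pdim_AQ=l$ and $\injdim_AQ=m$.
\end{itemize}
\end{ThmA}

The proof in \cite{CP2} treats the two directions by different arguments. One direction \cite[Lemmas~3.1 and~3.4]{CP2} uses the left-right symmetry of relative dominant dimension to resolve $DA$ by modules in $\add Q$. It then computes cosyzygies and transposes in order to recognise $\tau^-_{n-l-1}Q$ as the dual of a kernel in this resolution. The other direction \cite[Proposition~3.10]{CP2} uses an exact sequence of Li and Zhang, and the equality of the two self-injective dimensions of an Iwanaga--Gorenstein algebra. Both rest on the relative M\"uller theorem of \cite{Cr1} and on the higher Morita--Tachikawa correspondence of \cite{Cr2}.

Our proof consists of one elementary lemma and one computation, and it quotes nothing beyond textbook homological algebra. We start from $T=\tau^-_{n-l-1}Q$ instead of recognising it at the end. Its dual $\Hom_\Lambda(T,Q)$ is a kernel in a resolution of $DA$ simply because $\Hom$ is left exact. We continue the resolution from this kernel by projective modules. The length of the resulting resolution detects whether $\injdim A_A\leq n$, and its dual contains the required coresolution of $T$. Every step is an equivalence, so there is no converse left to prove. The outcome is the following statement, which also accounts for the numerical hypothesis of Theorem~A.

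\begin{ThmB}[see Theorem~\ref{thm:key}]
Let $n\geq\max\{m,l\}+2$. Let $Q_\Lambda$ be an $l$-quasi-generator and an $m$-quasi-cogenerator with $\Ext^i_\Lambda(Q,Q)=0$ for $1\leq i\leq n-2$, and put $A=\End_\Lambda(Q)$. Then
\begin{align*}
\codim_{\add Q}\tau^-_{n-l-1}Q\leq l &\iff \injdim A_A\leq n \ \text{ and } \ n\geq m+l+2,\\
\ddim_{\add Q}\tau_{n-m-1}Q\leq m &\iff \injdim {}_AA\leq n \ \text{ and } \ n\geq m+l+2.
\end{align*}
\end{ThmB}

In particular, no $(n,m,l)$-quasi-precluster tilting module exists when $\max\{m,l\}+2\leq n<m+l+2$. One instance of this failure is computed in \cite[Example~4.3]{CP2}; the general statement appears to be new.

Several ingredients are due to others. Lemma~\ref{lem:dual} is an argument going back to M\"uller \cite{Mu}. Its first part is \cite[Lemma~2.2]{MS}, credited there to Crawley-Boevey; see also \cite{BS, Cr1}. Corollary~\ref{cor:dictionary} consists of results of \cite{BS, Cr1, Cr2}, which we reprove. The sequence \eqref{eq:seq} is a dual form of \cite[Lemma~4.5]{LZ}, which comes from work of Chen and Koenig \cite[Section~3]{CK} on Gorenstein endomorphism algebras of rigid generator-cogenerators. The same sequence, with dimension shifting along it, occurs in \cite[Lemma~3.1]{CP2}. What we add is the use of the spliced resolution \eqref{eq:W} and its dual to obtain the equivalences of Theorem~B.

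Section~\ref{sec:prelim} contains the definitions and the lemma. In Section~\ref{sec:qpct} we prove Theorem~B and deduce Theorem~A. Section~\ref{sec:examples} gives two examples.

\section{Preliminaries}\label{sec:prelim}

Algebras are non-zero and finite-dimensional over a field $k$, modules are finite-dimensional, and $D=\Hom_k(-,k)$. Unless indicated otherwise, $A$ acts on the left and $\Lambda$ acts on the right. Pairs consisting of an algebra and a module are taken up to isomorphism. We write $\add Q$ for the category of summands of finite direct sums of copies of $Q$, and $\pdim$ and $\injdim$ for projective and injective dimension. A module $Q$ is \textbf{self-orthogonal} if $\Ext^i(Q,Q)=0$ for all $i>0$.

The next two definitions are those used in \cite{CP2}.

\begin{Def}\label{def:dims}
Let $Q$ and $X$ be modules over the same algebra. Below, all $Q_i$ lie in $\add Q$.
\begin{enumerate}[\normalfont(i)]
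\item We write $\Qdom X\geq d$ if there is an exact sequence $0\to X\to Q_0\to\cdots\to Q_{d-1}$ for which $\Hom(Q_{d-1},Q)\to\cdots\to\Hom(Q_0,Q)\to\Hom(X,Q)\to0$ is exact.
\item We write $\codim_{\add Q}X\leq d$ if there is an exact sequence $0\to X\to Q_0\to\cdots\to Q_d\to0$ whose image under $\Hom(-,Q)$ is exact.
\item We write $\ddim_{\add Q}X\leq d$ if there is an exact sequence $0\to Q_d\to\cdots\to Q_0\to X\to0$ whose image under $\Hom(Q,-)$ is exact.
\end{enumerate}
In (ii) and (iii), the least such $d\geq0$ is the value of the dimension. A $\Lambda$-module $Q$ is an \textbf{$l$-quasi-generator} if $\codim_{\add Q}\Lambda=l$, and an \textbf{$m$-quasi-cogenerator} if $\ddim_{\add Q}D\Lambda=m$.
\end{Def}

\begin{Def}
A \textbf{relative $n$-Auslander--Gorenstein pair} $(A,Q)$ consists of an algebra $A$ and a self-orthogonal $A$-module $Q$ such that $\injdim{}_AA\leq n$, $\injdim A_A\leq n$ and $\Qdom{}_AA\geq n$.
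\end{Def}

For $j\geq1$, the higher Auslander--Reiten translations are $\tau_j=\tau\Omega^{j-1}$ and $\tau_j^-=\tau^-\Omega^{-(j-1)}$. We need two standard facts on the inverse Nakayama functor $\nu^-=\Hom_\Lambda(D\Lambda,-)$, which sends injective modules to projective modules; see \cite[III.2 and IV.2]{ASS}. If $0\to Q\to I^0\to I^1\to\cdots$ is a minimal injective resolution, then there is an exact sequence
\begin{equation}\label{eq:tau}
\nu^-I^{j-1}\longrightarrow\nu^-I^{j}\longrightarrow\tau_j^-Q\longrightarrow0.
\end{equation}
For $I$ injective, there is an isomorphism, natural in $I$ and in $Q$,
\begin{equation}\label{eq:nak}
\Hom_\Lambda(\nu^-I,Q)\cong D\Hom_\Lambda(Q,I).
\end{equation}

Now let $Q$ be an $A$-$\Lambda$-bimodule. We denote both $\Hom_\Lambda(-,Q)$ and $\Hom_A(-,Q)$ by $(-)^*$, so that $\Lambda^*={}_AQ$ and $A^*=Q_\Lambda$. The evaluation maps $\ev_X\colon X\to X^{**}$ are natural and satisfy $(\ev_X)^*\circ\ev_{X^*}=1_{X^*}$. The maps $\ev_A$ and $\ev_\Lambda$ are the canonical maps $A\to\End_\Lambda(Q)$ and $\Lambda\to\End_A(Q)^{\op}$. When both are bijective, $Q$ is called \textbf{faithfully balanced}.

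Dual statements are obtained by passing to the $A^{\op}$-$\Lambda^{\op}$-bimodule $DQ$. Since $D$ is a duality, this preserves the bijectivity of $\ev_A$ and of $\ev_\Lambda$, and the self-extension groups over either algebra. It exchanges $\pdim$ with $\injdim$, and we have $\ddim_{\add Q}X=\codim_{\add DQ}DX$ and $D\tau_jQ\cong\tau_j^-DQ$.

\begin{Lemma}\label{lem:dual}
Let $X$ and $Q$ be $\Lambda$-modules and let $A=\End_\Lambda(Q)$. Given a projective resolution $\cdots\to R_1\to R_0\xrightarrow{\pi}X^*\to0$ over $A$, form the complex
\[
C(X)\colon\qquad 0\longrightarrow X\xrightarrow{\ \pi^*\ev_X\ }R_0^*\longrightarrow R_1^*\longrightarrow\cdots.
\]
\begin{enumerate}[\normalfont(i)]
\item For $d\geq2$, we have $\Qdom X\geq d$ if and only if $\ev_X$ is bijective and $\Ext_A^i(X^*,Q)=0$ for $1\leq i\leq d-2$.
\item The complex $C(X)$ is exact if and only if $\ev_X$ is bijective and $\Ext_A^i(X^*,Q)=0$ for all $i>0$.
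\item For $d\geq 0$, we have $\codim_{\add Q}X\leq d$ if and only if $\pdim_AX^*\leq d$ and $C(X)$ is exact.
\end{enumerate}
The same holds with the roles of the two algebras exchanged.
\end{Lemma}

\begin{proof}
The sequence $0\to X^{**}\to R_0^*\to R_1^*$ is exact. So $C(X)$ is exact at both $X$ and $R_0^*$ precisely when $\ev_X$ is bijective. Its cohomology at $R_i^*$ is $\Ext^i_A(X^*,Q)$ for $i\geq1$. This proves (ii), and shows that we are free to choose the resolution.

As $\ev_A$ is bijective, so is $\ev_{A^*}$. Hence $\ev$ is bijective on $\add{}_AA$ and on $\add Q_\Lambda$, and $(-)^*$ exchanges these categories. Thus $R_i^*\in\add Q$, and the maps $\ev_{R_i}$ identify $C(X)^*$ with the given resolution, because
\[
(\pi^*\ev_X)^*\,\ev_{R_0}=(\ev_X)^*\,\ev_{X^*}\,\pi=\pi.
\]
This gives the ``if'' parts: in (i) truncate $C(X)$ after $R_{d-1}^*$, and in (iii) use a resolution of length at most $d$.

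Conversely, take a sequence $0\to X\xrightarrow{f}Q_0\to Q_1\to\cdots$ as in Definition~\ref{def:dims}(i) or (ii). Its dual is the beginning of a projective resolution of $X^*$ with $\pi=f^*$; in the second case it is a whole resolution, of length at most $d$. Since $\pi^*\ev_X=\ev_{Q_0}f$, the maps $\ev_{Q_i}$ identify the given exact sequence with the beginning, respectively the whole, of $C(X)$. This gives the ``only if'' parts.
\end{proof}

Applied to the regular modules, the lemma reads as follows.

\begin{Cor}\label{cor:dictionary}
Let $Q$ be an $A$-$\Lambda$-bimodule.
\begin{enumerate}[\normalfont(i)]
\item Suppose that $\Lambda=\End_A(Q)^{\op}$ and $n\geq2$. Then $\Qdom{}_AA\geq n$ if and only if $Q$ is faithfully balanced and $\Ext^i_\Lambda(Q,Q)=0$ for $1\leq i\leq n-2$.
\item Suppose that $A=\End_\Lambda(Q)$. Then $Q_\Lambda$ is an $l$-quasi-generator if and only if $Q$ is faithfully balanced, ${}_AQ$ is self-orthogonal and $\pdim_AQ=l$.
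\item Suppose that $A=\End_\Lambda(Q)$. Then $Q_\Lambda$ is an $m$-quasi-cogenerator if and only if $Q$ is faithfully balanced, ${}_AQ$ is self-orthogonal and $\injdim_AQ=m$.
\end{enumerate}
\end{Cor}

\begin{proof}
For (i), take $X=A$ in Lemma~\ref{lem:dual}(i), with the algebras exchanged. For (ii), take $X=\Lambda$ in Lemma~\ref{lem:dual}(ii) and (iii). For (iii), apply (ii) to $DQ$.
\end{proof}

\section{Quasi-precluster tilting modules}\label{sec:qpct}

We now apply Lemma~\ref{lem:dual} to a higher Auslander--Reiten translate of $Q$. This is the one computation needed for the correspondence.

\begin{Theorem}\label{thm:key}
Let $m,l\geq0$ and $n\geq\max\{m,l\}+2$. Let $Q_\Lambda$ be an $l$-quasi-generator and an $m$-quasi-cogenerator with $\Ext^i_\Lambda(Q,Q)=0$ for $1\leq i\leq n-2$, and put $A=\End_\Lambda(Q)$. Then:
\begin{enumerate}[\normalfont(i)]
\item $\codim_{\add Q}\tau^-_{n-l-1}Q\leq l$ if and only if $\injdim A_A\leq n$ and $n\geq m+l+2$;
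\item $\ddim_{\add Q}\tau_{n-m-1}Q\leq m$ if and only if $\injdim{}_AA\leq n$ and $n\geq m+l+2$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Part (ii) is part (i) for $DQ$, so we prove (i). By Corollary~\ref{cor:dictionary}, $Q$ is faithfully balanced and ${}_AQ$ is self-orthogonal, with $\pdim_AQ=l$ and $\injdim_AQ=m$. Put $j=n-l-1$ and $T=\tau_j^-Q$. Let $0\to Q\to I^0\to I^1\to\cdots$ be a minimal injective resolution over $\Lambda$, and put $P^i=\nu^-I^i$. By \eqref{eq:tau} we have a projective presentation $P^{j-1}\to P^j\xrightarrow{p}T\to0$.

Since $1\leq j\leq n-1$, the hypothesis on $\Ext_\Lambda$ makes the sequence
\[
0\to A\to\Hom_\Lambda(Q,I^0)\to\cdots\to\Hom_\Lambda(Q,I^j)
\]
exact. Apply $D$ and use \eqref{eq:nak}. As $T^*$ is the kernel of $(P^j)^*\to(P^{j-1})^*$, we obtain an exact sequence of left $A$-modules
\begin{equation}\label{eq:seq}
0\longrightarrow T^*\xrightarrow{\ p^*\ }(P^j)^*\longrightarrow\cdots\longrightarrow(P^0)^*\longrightarrow DA\longrightarrow0.
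\end{equation}
Its $n-l$ middle terms lie in $\add{}_AQ$, so they have projective dimension at most $l$. Dimension shifting gives $\Ext_A^{l+1}(T^*,-)\cong\Ext_A^{n+1}(DA,-)$. As $\pdim_ADA=\injdim A_A$, this yields
\begin{equation}\label{eq:first}
\pdim_AT^*\leq l\iff\injdim A_A\leq n.
\end{equation}

Next, splice \eqref{eq:seq} with a projective resolution $\cdots\to R_1\to R_0\xrightarrow{\pi}T^*\to0$. This gives a resolution
\begin{equation}\label{eq:W}
\cdots\longrightarrow R_1\longrightarrow R_0\xrightarrow{\ p^*\pi\ }(P^j)^*\longrightarrow\cdots\longrightarrow(P^0)^*
\end{equation}
of $DA$ by modules in $\add(A\oplus Q)$. The functors $\Ext_A^{i}(-,Q)$ with $i>0$ vanish on these modules, so the dual of \eqref{eq:W} computes $\Ext_A^i(DA,Q)$. Identify $P^i$ with $(P^i)^{**}$ by evaluation, which is possible because $\ev_\Lambda$ is bijective. Since $(p^*\pi)^*\ev_{P^j}=\pi^*\ev_T\,p$, the dual of \eqref{eq:W} becomes
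\[
P^0\longrightarrow\cdots\longrightarrow P^{j-1}\longrightarrow P^j\xrightarrow{\ \pi^*\ev_T\,p\ }R_0^*\longrightarrow R_1^*\longrightarrow\cdots,
\]
with $P^i$ in degree $i$. This is the presentation of $T$ spliced with $C(T)$. Therefore
\begin{equation}\label{eq:second}
C(T)\text{ is exact}\iff\Ext_A^i(DA,Q)=0\text{ for all }i\geq j\iff j>m.
\end{equation}
For the last equivalence we need $\Ext_A^m(DA,Q)\neq0$. Choose a module $S$ with $\Ext_A^m(S,Q)\neq0$ and embed it in some $(DA)^r$. Then $\Ext_A^m((DA)^r,Q)\to\Ext_A^m(S,Q)$ is surjective, because $\Ext_A^{m+1}(-,Q)=0$.

The inequality $j>m$ says that $n\geq m+l+2$. So (i) follows from \eqref{eq:first}, \eqref{eq:second} and Lemma~\ref{lem:dual}(iii).
\end{proof}

The conditions in this theorem are the axioms of \cite[Definition~3.9]{CP2}. We state them for all parameters for which the translations are defined.

\begin{Def}\label{def:qpct}
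Let $m,l\geq0$ and $n\geq\max\{m,l\}+2$. A $\Lambda$-module $Q$ is \textbf{$(n,m,l)$-quasi-precluster tilting} if:
\begin{enumerate}[\normalfont(i)]
\item $\Ext_\Lambda^i(Q,Q)=0$ for $1\leq i\leq n-2$;
\item $Q$ is an $l$-quasi-generator;
\item $Q$ is an $m$-quasi-cogenerator;
\item $\ddim_{\add Q}\tau_{n-m-1}Q\leq m$;
\item $\codim_{\add Q}\tau^-_{n-l-1}Q\leq l$.
\end{enumerate}
\end{Def}

\begin{Theorem}\label{thm:main}
Let $m,l\geq 0$ and $n\geq m+l+2$. The assignments $(\Lambda,Q)\mapsto(\End_\Lambda(Q),Q)$ and $(A,Q)\mapsto(\End_A(Q)^{\op},Q)$ are mutually inverse bijections between:
\begin{itemize}
\item finite-dimensional algebras $\Lambda$ equipped with an $(n,m,l)$-quasi-precluster tilting right module $Q$;
\item relative $n$-Auslander--Gorenstein pairs $(A,Q)$ with $\pdim_AQ=l$ and $\injdim_AQ=m$.
\end{itemize}
\end{Theorem}

\begin{proof}
By Corollary~\ref{cor:dictionary}, a pair of either kind gives a faithfully balanced bimodule ${}_AQ_\Lambda$, and on such bimodules the two assignments are mutually inverse. So let ${}_AQ_\Lambda$ be faithfully balanced. By the same corollary, conditions (i)--(iii) of Definition~\ref{def:qpct} hold if and only if $\Qdom{}_AA\geq n$ and ${}_AQ$ is self-orthogonal with $\pdim_AQ=l$ and $\injdim_AQ=m$. When they hold, Theorem~\ref{thm:key} says that (iv) is equivalent to $\injdim{}_AA\leq n$ and that (v) is equivalent to $\injdim A_A\leq n$.
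\end{proof}

\begin{Remark}
By Theorem~\ref{thm:key}, conditions (i)--(iii) together with either one of (iv) and (v) force $n\geq m+l+2$. On the other hand, \eqref{eq:first} was obtained without this inequality. So the bijection extends to all $n\geq\max\{m,l\}+2$, with the same proof, if (iv) and (v) are replaced by
\[
\pdim_{A^{\op}}\Hom_\Lambda(Q,\tau_{n-m-1}Q)\leq m\qquad\text{and}\qquad\pdim_A\Hom_\Lambda(\tau^-_{n-l-1}Q,Q)\leq l.
\]
\end{Remark}

\section{Examples}\label{sec:examples}

We first look at the classical case.

\begin{Example}
Let $m=l=0$. Conditions (ii) and (iii) of Definition~\ref{def:qpct} say that $Q$ is a generator-cogenerator. Conditions (iv) and (v) say that $\tau_{n-1}Q$ and $\tau_{n-1}^-Q$ lie in $\add Q$. Thus the $(n,0,0)$-quasi-precluster tilting modules are the $(n-1)$-precluster tilting modules of \cite{IS}. Here the resolution \eqref{eq:W} is an ordinary projective resolution of $DA$.
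\end{Example}

The range excluded by Theorem~\ref{thm:key} does contain relative Auslander--Gorenstein pairs, already for the smallest possible parameters $(n,m,l)=(3,1,1)$.

\begin{Example}
Let $A$ be the path algebra of $1\to2\to3$. Let $Q=S\oplus P\oplus S'$, where $S$ is simple projective, $P$ is indecomposable projective-injective and $S'$ is simple injective. The algebra $A$ is hereditary, and $\Ext^1_A(S',S)=0$ because the vertices $1$ and $3$ are not adjacent. So $Q$ is self-orthogonal and $\pdim_AQ=\injdim_AQ=1$.

The remaining indecomposable projective module is the kernel of $P\to S'$. Hence there is an exact sequence $0\to A\to S\oplus P^2\to S'\to0$, and its image under $\Hom_A(-,Q)$ is exact. Therefore $(A,Q)$ is a relative $n$-Auslander--Gorenstein pair for every $n\geq1$.

Over $\Lambda=\End_A(Q)^{\op}$, the module $Q$ is $(n,1,1)$-quasi-precluster tilting for all $n\geq4$, by Theorem~\ref{thm:main}. For $n=3$ it satisfies (i)--(iii) of Definition~\ref{def:qpct} by Corollary~\ref{cor:dictionary}, but neither (iv) nor (v), by Theorem~\ref{thm:key}.
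\end{Example}

\end{document}
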